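# A short proof of the zero-free region for the partition function of cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that the partition function of $m$-cliques on $n$ vertices does not vanish when all complex edge weights are within $\omega/(m-1)$ of $1$. Here $\omega=0.061$, and $\omega=0.181$ if $m\ge 10$ and $n\ge 4m$. We give a one-page proof, consisting of an elementary lemma on complex numbers and an induction with a single derivative estimate. It yields $\omega=1/4$ for all $1<m\le n$. Barvinok's $n^{O(\ln m)}$ algorithm for the weighted count of dense subsets follows with the improved constant.

## 1. Introduction and main results

**(1.1) Dense subsets and the partition function.** Fix integers $1<m\le n$ and write $[n]=\{1,\dots,n\}$. In a graph $G$ on $[n]$, the *density* $\sigma(S)$ of an $m$-subset $S$ is the number of edges inside $S$ divided by $\binom m2$. To detect subsets of high density, Barvinok [Ba14] introduced the *partition function of cliques*
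$$P_m(Z)=\sum_{\substack{S\subset[n]\\ |S|=m}}\ \prod_{\{i,j\}\subset S} z_{ij},$$
where $Z=(z_{ij})$ is a symmetric $n\times n$ complex matrix. Throughout, $\{i,j\}$ denotes a pair of distinct indices, so diagonal entries play no role.

The main theorem of [Ba14], numbered 1.5 there, says that $P_m$ has no zeros in a polydisc of radius $\omega/(m-1)$ about the all-ones matrix. Its constants are $\omega=0.061$ in general, and $\omega=0.181$ for $m\ge10$ and $n\ge4m$. The following statement contains both cases.

**(1.2) Theorem.** *Let $1<m\le n$ and let $Z$ be a symmetric $n\times n$ complex matrix. If $z_{ij}=e^{a_{ij}}$, where $a_{ij}=a_{ji}$ and $|a_{ij}|\le 0.3/(m-1)$ for all $i\ne j$, then $P_m(Z)\neq0$. In particular, $P_m(Z)\ne0$ whenever*
$$|z_{ij}-1|\ \le\ \frac{\omega}{m-1}\quad\text{for all } i\ne j,$$
*where $\omega=1/4$. For $m\ge10$ one may take $\omega=0.29$.*

The proof is in Section 3. In Section 2 we derive the algorithmic consequence.

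**(1.3) Corollary.** *Let $\omega$ be as in Theorem 1.2 and fix $0<\gamma<\omega$. Given $0<\epsilon<1$ and a symmetric matrix $W$ with $|w_{ij}-1|\le\gamma/(m-1)$ for all $i\ne j$, one can compute a logarithm of $P_m(W)$ within additive error $\epsilon$, deterministically, in $n^{O(\ln m-\ln\epsilon)}$ arithmetic operations.*

**(1.4) Weighted sums over subsets.** Put $w_{ij}=1+\gamma/(m-1)$ on the edges of $G$ and $w_{ij}=1-\gamma/(m-1)$ on the non-edges. Since $\ln\frac{1+x}{1-x}=2x+O(x^3)$, we have
$$e^{\gamma m}\Bigl(1+\frac{\gamma}{m-1}\Bigr)^{-\binom m2}P_m(W)=\sum_{|S|=m}\exp\bigl\{\gamma m\sigma(S)+O(1/m)\bigr\}.$$
This is the density functional of [Ba14], which is approximated there for $\gamma=0.06$, and for $\gamma=0.18$ if $m\geq 10$ and $n\geq 4m$. Corollary 1.3 approximates it within any fixed relative error in $n^{O(\ln m)}$ time, for every fixed $\gamma<1/4$ and all $1<m\le n$.

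**(1.5) The idea of the proof.** Think of the normalized terms of $P_m$ as complex probabilities of the sets $S$. As in [Ba14], we condition on $S\supset\Omega$, use descending induction on $|\Omega|$, and compare the events $i\in S$ and $j\in S$ by gradually exchanging the vertices $i$ and $j$.

The exchange moves two rows of the matrix in opposite directions. We keep their contributions together. The derivative then involves only the events
$$l\in S\quad\text{and}\quad j\notin S .$$
For a genuine probability measure, the requirement $j\notin S$ could simply be dropped in an upper bound. We make this legitimate for complex weights by including the following in the induction hypothesis:

> *The conditional probability that a given vertex is absent has modulus at most $1$.*

This property is easy to propagate. For $p\ne 0$, the inequality $|1-p|\le1$ is equivalent to $\Re(1/p)\ge1/2$, and lower bounds on real parts can be added.

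**(1.6) Comparison with earlier work.** Much of the framework comes from [Ba14]: the restricted sums, the descending induction, the exchange of two vertices, and the use of a logarithmic derivative. So do the inner product estimate at the end of Lemma 3.2 and the algorithm of Section 2. The exponential coordinates and formula (3.1.2) appear in Barvinok and Della Pella [BD20]. Trapping ratios of partition functions in a region of the plane by induction is a standard technique, surveyed in [PR22].

The new steps are the pairing of the two rows and the inequality in part (2) of Proposition 3.3. In [Ba14] and [BD20] the rows are estimated separately. The row of the unconditioned vertex then needs an argument of its own, with second-order sums and a bound on the ratios of their moduli, and that argument is the source of the assumptions on $n/m$. We need neither that argument nor the two parameter regimes and transcendental equations of [Ba14].

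The journal version [Ba15] uses a sharper geometric lemma, due to Bukh. It reaches $\gamma=0.07$ in general and $\gamma=0.27$ for $m\ge10$ and $n\ge8m$; see the account in [BD20]. A longer induction of Barvinok and Soberón [BS16], for graph homomorphisms with multiplicities, gives $\omega=0.107$ for all $m$ and $n$. Theorem 1.2 improves on these constants.

Our theorem does not contain the result of [BD20], which reaches every $\gamma<1$ for sufficiently large $n/m$ by using a thin neighborhood of a real cube in place of a polydisc. The recent zero-free regions of [Ba26] are stated for product measures, without the constraint $|S|=m$.

## 2. The algorithm

This section recalls Barvinok's interpolation method. Nothing in it is needed for Theorem 1.2.

**(2.1) Proof of Corollary 1.3.** Let $J$ be the all-ones matrix and let $\beta=\omega/\gamma>1$. Write
$$g(z)=\binom nm^{-1}P_m\bigl(J+z(W-J)\bigr)=\sum_{k\ge0}c_kz^k=\prod_{s=1}^d(1-\zeta_sz),\qquad d\le\binom m2 .$$
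By Theorem 1.2, $g$ has no zeros with $|z|\le\beta$, so $|\zeta_s|<1/\beta$ for all $s$. With $p_k=\sum_s\zeta_s^k$, we obtain
$$g(1)=\exp\Bigl\{-\sum_{k\ge1}\frac{p_k}{k}\Bigr\}\qquad\text{and}\qquad\sum_{k>l}\frac{|p_k|}{k}\le\binom m2\frac{1}{\beta^{l}(\beta-1)} .$$
The last bound is at most $\epsilon$ for some $l=O(\ln m-\ln\epsilon)$. It therefore suffices to find $p_1,\dots,p_l$. Newton's identities
$$p_k=-kc_k-\sum_{s=1}^{k-1}c_sp_{k-s}$$
produce them from $c_1,\dots,c_l$ in $O(l^2)$ operations.

Expanding the products in $P_m$ gives
$$c_k=\binom nm^{-1}\sum_{F}\binom{n-\rho(F)}{m-\rho(F)}\prod_{\{i,j\}\in F}(w_{ij}-1).\tag{2.1.1}$$
Here $F$ runs over the sets of $k$ pairs from $[n]$ that together cover $\rho(F)\le m$ points. The sum has at most $n^{2k}$ terms, so the total cost is $n^{O(l)}$. $\square$

## 3. Proof of Theorem 1.2

**(3.1) Definitions.** Let $\delta=0.3/(m-1)$. Let $\mathcal U$ be the set of symmetric $n\times n$ complex matrices $A=(a_{ij})$ with zero diagonal and $|a_{ij}|\le\delta$. It is convex and invariant under permutations of the indices. For $\Omega\subset[n]$, put
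$$Q_\Omega(A)=\sum_{\substack{\Omega\subset S\subset[n]\\|S|=m}}\exp\Bigl\{\sum_{\{i,j\}\subset S}a_{ij}\Bigr\},$$
so that $Q_\Omega=0$ if $|\Omega|>m$. We abbreviate $\Omega\cup\{i\}$ to $\Omega+i$, allowing $i\in\Omega$.

Comparing the coefficients of each term gives
$$\sum_{j\notin\Omega}Q_{\Omega+j}=(m-|\Omega|)\,Q_\Omega\tag{3.1.1}$$
and, treating $a_{ij}=a_{ji}$ as one variable,
$$\frac{\partial Q_\Omega}{\partial a_{ij}}=Q_{\Omega+i+j}\qquad(i\ne j).\tag{3.1.2}$$

**(3.2) Lemma.** *Let $u_1,\dots,u_N$ be non-zero complex numbers such that each ratio $u_j/u_i$ equals $e^w$ for some $w\in\mathbb C$ with $|w|\le\ln2$. Let $0<k\le N$ and $u=(u_1+\dots+u_N)/k$. Then*
$$u\ne0,\qquad |u-u_j|\le|u|\ \text{ for all } j,\qquad \sum_{j=1}^N|u_j|\le\frac{2}{\sqrt3}\,k\,|u|.$$

*Proof.* Write $\langle x,y\rangle=\Re(x\bar y)$, and note that
$$|x-y|\le|x|\quad\Longleftrightarrow\quad|y|^2\le2\langle x,y\rangle .$$
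Since $|1-e^w|\le e^{|w|}-1\le1$, we have $|u_i-u_j|\le|u_i|$, that is, $|u_j|^2\le2\langle u_i,u_j\rangle$. Summing over $i$ and using $N\ge k$, we get $0<|u_j|^2\le2\langle u,u_j\rangle$. This proves the first two claims.

Since $\cos(\Im w)\ge1-\frac12(\ln2)^2>\frac34$, we also have $\langle u_i,u_j\rangle\ge\frac34|u_i||u_j|$. Summing over $i$ and $j$ gives $k^2|u|^2\ge\frac34\bigl(\sum_j|u_j|\bigr)^2$, which is the third claim. $\square$

**(3.3) Proposition.** *For every $\Omega\subset[n]$ with $|\Omega|\le m$, the following hold at every point of $\mathcal U$:*

1. $Q_\Omega\ne0$;
2. $|Q_\Omega-Q_{\Omega+j}|\le|Q_\Omega|$ *for all* $j\notin\Omega$;
3. $\sum_{j\notin\Omega}|Q_{\Omega+j}|\le\frac2{\sqrt3}(m-|\Omega|)\,|Q_\Omega|$.

*Proof.* We use induction on $k=m-|\Omega|$. If $k=0$, then $Q_\Omega$ is a single exponential and $Q_{\Omega+j}=0$ for $j\notin\Omega$, so (1)–(3) hold. Note that (2) also holds for $|\Omega|>m$, where both sides vanish.

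Let $k\ge1$ and $A\in\mathcal U$. The numbers $u_i=Q_{\Omega+i}(A)$, $i\notin\Omega$, are non-zero by induction. There are $n-|\Omega|\ge k$ of them, and their sum is $kQ_\Omega(A)$ by (3.1.1). Thus (1)–(3) are exactly the conclusions of Lemma 3.2, and we only need to check its hypothesis on the ratios.

Fix distinct $i,j\notin\Omega$. Let $B\in\mathcal U$ be obtained from $A$ by exchanging the indices $i$ and $j$, and set
$$A_t=(1-t)A+tB\in\mathcal U,\qquad h(t)=Q_{\Omega+i}(A_t)\qquad(0\le t\le1).$$
Then $h(0)=u_i$ and $h(1)=u_j$, and $h$ does not vanish, by (1) for $\Omega+i$.

The only variables that move are $a_{il}$ and $a_{jl}$ with $l\ne i,j$, and their velocities are opposite. By (3.1.2),
$$h'(t)=\sum_{l\ne i,j}(a_{jl}-a_{il})\bigl(Q_{\Omega+i+l}(A_t)-Q_{\Omega+i+l+j}(A_t)\bigr).$$
Applying (2) to the sets $\Omega+i+l$, which are larger than $\Omega$, we get
$$|h'(t)|\le2\delta\sum_{l\ne i}|Q_{\Omega+i+l}(A_t)| .$$
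Each of the $m-k$ terms with $l\in\Omega$ equals $|h(t)|$. The remaining terms add up to at most $\frac2{\sqrt3}(k-1)|h(t)|$, by (3) for $\Omega+i$. Hence
$$\left|\frac{h'(t)}{h(t)}\right|\le2\delta\cdot\frac2{\sqrt3}(m-1)=0.6928\ldots<\ln2 .$$
Therefore $u_j/u_i=e^w$, where $w=\int_0^1 \bigl(h'(t)/h(t)\bigr)\,dt$ satisfies $|w|\le\ln2$. $\square$

**(3.4) Proof of Theorem 1.2.** If $z_{ij}=e^{a_{ij}}$ with $A\in\mathcal U$, then $P_m(Z)=Q_\emptyset(A)\ne0$ by Proposition 3.3.

If $|z_{ij}-1|\le\omega/(m-1)$, let $a_{ij}$ be the principal logarithm of $z_{ij}$. The logarithmic series gives
$$(m-1)|a_{ij}|\le\sum_{s\ge1}\frac{\omega^s}{s\,(m-1)^{s-1}},$$
and the right-hand side decreases with $m$. It equals $\ln(4/3)<0.3$ for $\omega=1/4$ and $m=2$, and it equals $9\ln(900/871)<0.3$ for $\omega=0.29$ and $m=10$. So the first case applies. $\square$

**(3.5) Remark (a larger polydisc for $n\ge8m$).** If $n\ge8m$, the constant $0.3$ in Theorem 1.2 can be replaced by $1/2$. We use Bukh's inequality [BS16, Lemma 4.1]: non-zero complex numbers with pairwise angles at most $\theta<2\pi/3$ satisfy $|\sum_j u_j|\ge\cos(\theta/2)\sum_j|u_j|$.

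Suppose that $N\ge8k$ in Lemma 3.2. Then the lemma remains true with both $\ln2$ and $2/\sqrt3$ replaced by $1.3$. Indeed, $\Re(u_i/u_j)\ge e^{-1.3}\cos1.3>1/16$ gives $\Re(u/u_j)\ge1/2$, which yields the first two claims. The third follows from $1/\cos0.65<1.3$.

In Proposition 3.3 we now have $N=n-|\Omega|\ge8k$. With $\delta=1/(2(m-1))$ and the constant $1.3$ in (3), the same induction gives $|h'/h|\le1.3$, as required.

**(3.6) Remark (finding a dense subset).** The search procedure of [Ba14, Remark 3.6] also carries over. By Proposition 3.3, the algorithm of Section 2 applies to the sum restricted to $S\supset\Omega$. In (2.1.1), let $\rho(F)$ count the points that lie in $\Omega$ or are covered by $F$, and normalize by $\binom{n-|\Omega|}{m-|\Omega|}$.

Let $W$ be real. By (3.1.1), the mean weight of the $m$-sets containing $\Omega$ is the average, over $j\notin\Omega$, of the mean weights of those containing $\Omega+j$. Start from $\Omega=\emptyset$ and repeatedly add the vertex $j$ with the largest estimate, computed with $\epsilon=1/(4m)$. Each step loses a factor of at most $e^{2\epsilon}$. After $n^{O(\ln m)}$ operations we obtain an $m$-set of weight at least $\frac12\binom nm^{-1}P_m(W)$.
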